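\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rad}{rad}
\newcommand{\fr}{\mathfrak}
\newcommand{\R}{\mathbf R}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Special homogeneous almost complex structures beyond semi-simple groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The equation $\rho=\lambda\omega$ for the Chern-Ricci form of an invariant compatible almost complex structure on a symplectic manifold $G/K$, with $K$ compact, is studied without assuming $G$ semi-simple.
If $G$ is unimodular, or if $G$ is arbitrary and $\lambda<0$, it is shown to be solvable exactly when a cohomological condition and an algebraic stability condition hold.
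For unimodular groups all invariant Chern-Ricci forms are determined.
A six-dimensional co-adjoint orbit shows that stability cannot be omitted, which answers a question of Della Vedova in the negative.
\end{abstract}

\section{Introduction}

This paper is concerned with deciding which homogeneous symplectic manifolds carry a special almost complex structure.
A compatible almost complex structure on $(M,\omega)$ is \emph{special}, or Chern-Einstein, if its Chern-Ricci form satisfies $\rho=\lambda\omega$ for a constant $\lambda$ \cite{AD,DV}.
We normalize $\rho$ so that it represents $4\pi c_1$.
Throughout, $G$ is a connected Lie group, $K\subset G$ is a compact subgroup containing no non-discrete normal subgroup of $G$, and $\omega$ is an invariant symplectic form on $M=G/K$.
\emph{Homogeneous} always means $G$-invariant.

Della Vedova showed that a homogeneous solution with $\lambda\neq0$ forces $M$ to cover a co-adjoint orbit, and that for semi-simple $G$ the condition $4\pi c_1=\lambda[\omega]$ yields a solution \cite[Theorems 2 and 3]{DV}.
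He suggested that, for $\lambda\neq 0$, this condition might suffice on every co-adjoint orbit \cite[Section 4.2]{DV}.
The semi-simple case was developed by Alekseevsky and Podest\`a \cite{AP} and by Della Vedova and Gatti \cite{DVG}.
For other groups, the results we know of concern particular classes.
Every left-invariant almost K\"ahler structure on a two-step nilpotent group has $\rho=0$ \cite{Vez,Pook}.
Lauret and Will treated almost abelian and four-dimensional groups, and found a solution with $\lambda>0$ on a non-solvable group \cite{LW}.

There are two necessary conditions for a two-form $\varrho$ to be the Chern-Ricci form of a homogeneous structure (see subsection \ref{ss:CR}).
The first is cohomological.
All such Chern-Ricci forms define the same class, again written $4\pi c_1$, in the cohomology $H^2_{\rm inv}(M)$ of invariant forms, and $\varrho$ must represent it.
De Rham cohomology is too coarse here, even for semi-simple groups (see subsection \ref{ss:orbits}).

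To state the second condition, let $\sigma$ be the two-form induced by $\omega$ on the Lie algebra $\fr g$, and let $\tau(Y)=\tr\ad_Y$.
To each $K$-fixed $X\in\fr g$ attach the quadratic form on $\fr g/\fr k$
\begin{equation}\label{eq:q}
q_X(Y)=\sigma([X,Y],Y)-\tau(Y)\,\sigma(X,Y).
\end{equation}
A form $\varrho$ in the class $4\pi c_1$ has a \emph{potential} $\eta\in\fr g^*$, satisfying $\varrho(Y,Y')=\eta([Y,Y'])$.
We call $\varrho$ \emph{stable} if every $K$-fixed $X\in[\fr g,\fr g]$ with $q_X\geq0$ satisfies $\eta(X)\leq0$, with equality only when $q_X=0$.
Our main result is the following.

\begin{thm}\label{t:main}
Let $\lambda\in\R$, and assume that $G$ is unimodular or that $\lambda<0$.
Then $(M,\omega)$ admits a homogeneous compatible almost complex structure with $\rho=\lambda\omega$ if and only if $4\pi c_1=\lambda[\omega]$ in $H^2_{\rm inv}(M)$ and $\lambda\omega$ is stable.
\end{thm}

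Each of the two cases follows from a sharper statement.
For unimodular groups one can prescribe the whole Chern-Ricci form (see subsection \ref{ss:unimod}).

\begin{thm}\label{t:unimod}
Let $G$ be unimodular.
The Chern-Ricci forms of homogeneous compatible almost complex structures on $(M,\omega)$ are exactly the stable representatives of $4\pi c_1\in H^2_{\rm inv}(M)$.
In particular they form a convex set.
\end{thm}

Stability is automatic when $G$ is semi-simple, and for $\varrho=0$ on a two-step nilpotent group.
Thus both known existence theorems are recovered.
Theorem \ref{t:unimod} also applies to every $G$ with a lattice, and so to all nilmanifolds (see subsection \ref{ss:quot}).

For $\lambda<0$, stability has to be tested on a single eigenspace.
Let $\eta$ be a potential of $\lambda\omega$, normalized as in subsection \ref{ss:CR}, so that $M$ covers the co-adjoint orbit of $\theta=\eta/\lambda$.
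Let $\fr m$ be the Killing-orthogonal complement of $\fr k$.
Define $F\in\fr m$ by $\sigma(F,Y)=\theta(Y)$ for all $Y\in\fr m$, and put $\nu=\tau(F)$.
If $K$ is trivial, then $F$ is the principal element of the Frobenius Lie algebra $\fr g$ \cite{Ooms,GG} and $2\nu=\dim M$.

\begin{thm}\label{t:neg}
Let $G$ be arbitrary, and suppose that $4\pi c_1=\lambda[\omega]$ in $H^2_{\rm inv}(M)$ with $\lambda<0$.
A homogeneous compatible almost complex structure with $\rho=\lambda\omega$ exists if and only if there is no $K$-fixed $X\in\fr g$ such that
\[
[F,X]=-(\nu+1)X\quad\text{and}\quad q_X\text{ is semi-definite and non-zero.}
\]
In particular, it exists whenever $-(\nu+1)$ is not an eigenvalue of $\ad_F$.
\end{thm}

So for $\lambda<0$ the expectation of \cite{DV} is correct away from one resonance.
At the resonance it can fail (see subsections \ref{ss:groups} and \ref{ss:orbits}).

\begin{thm}\label{t:counter}
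There is a six-dimensional co-adjoint orbit with trivial isotropy which satisfies $4\pi c_1=\lambda[\omega]$ in $H^2_{\rm inv}(M)$ for every $\lambda$, and has no homogeneous special almost complex structure.
In dimension at most four, the cohomological condition with $\lambda<0$ is sufficient.
\end{thm}

One case is not settled here.
If $G$ is not unimodular and $\lambda\geq0$, the two conditions of theorem \ref{t:main} are necessary, but we do not know whether they are sufficient.
Proposition \ref{p:flat} is a partial result in this direction.

\bigskip

Section \ref{s:lin} contains a convexity result for compatible complex structures on a vector space.
Section \ref{s:hom} proves theorems \ref{t:unimod} and \ref{t:neg}, and with them theorem \ref{t:main}.
Section \ref{s:app} turns to Lie groups, co-adjoint orbits and compact quotients.

\section{Compatible complex structures}\label{s:lin}

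Let $(W,\sigma)$ be a symplectic vector space of dimension $2n$ with a symplectic representation of $K$.
A superscript $K$ denotes fixed elements.
Put $\fr a=\fr{sp}(W)^K$ and $(A,A')=\tr(AA')$.
Invariant quadratic forms $q$ correspond to elements $A\in\fr a$ through $q(v)=\sigma(Av,v)$, and $q(\cdot,\cdot)$ denotes the associated symmetric bilinear form.

Let $\mathcal C$ be the open convex cone of all $P\in\fr a$ with $\sigma(v,Pv)>0$ for $v\neq0$.
The invariant scalar products on $W$ are the forms $\sigma(P^{-1}\cdot,\cdot)$ with $P\in\mathcal C$, and the trace of $q$ with respect to such a product is $(P,A)$.
Consequently $(P,A)\geq0$ for all $P\in\mathcal C$ if and only if $q\geq0$.

The invariant compatible complex structures form the set $\mathcal J=\{H\in\mathcal C: H^2=-1\}$.
It is a closed submanifold of $\fr a$, non-empty and connected by polar decomposition.
For $H\in\mathcal J$ we write $\tr_Hq=(H,A)$, which is the trace of $q$ with respect to $\sigma(\cdot,H\cdot)$.
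Split $A=A^++A^-$ into the parts commuting and anti-commuting with $H$.
They are respectively skew and symmetric for $\sigma(\cdot,H\cdot)$, so
\begin{equation}\label{eq:sign}
(A,A)=|A^-|^2-|A^+|^2 .
\end{equation}
The tangent space of $\mathcal J$ at $H$ consists of the elements with $A^+=0$.

Thus $\mathcal J$ is space-like in $\fr a$.
The next result is an analogue of the familiar fact that complete space-like submanifolds of maximal dimension in a pseudo-Euclidean space are entire graphs.

\begin{prop}\label{p:lin}
Let $X\mapsto q_X$ be a linear map from a finite-dimensional space $U$ to the invariant quadratic forms on $W$, and let $A_X\in\fr a$ correspond to $q_X$.
Let $y\in U^*$ satisfy $y(X)\geq0$ whenever $q_X\geq0$, with equality only if $q_X=0$.
\begin{enumerate}
\item There is $P\in\mathcal C$ with $(P,A_X)=y(X)$ for all $X$.
\item If $\tr A_X^2\geq0$ for all $X$, there is $H\in\mathcal J$ with $\tr_Hq_X=y(X)$ for all $X$.
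If moreover $X\mapsto q_X$ is injective, the map $\mathcal J\to U^*$ sending $H$ to $X\mapsto\tr_Hq_X$ is a submersion.
\end{enumerate}
\end{prop}
\begin{proof}
Since $y$ vanishes where $q_X=0$, we may assume injectivity.
The image of $\mathcal C$ in $U^*$ is then an open convex cone.
If it missed $y$, there would be $X\neq0$ with $(P,A_X)>0\geq y(X)$ for all $P\in\mathcal C$.
Then $q_X\geq0$, against the hypothesis.
This proves 1.

Fix $P$ as in 1, and let $A_1,\dots,A_m$ be the images of a basis of $U$.
The linear function $-(\cdot,P)$ is positive on $\overline{\mathcal C}\setminus\{0\}$, hence proper on $\mathcal J$.
So for each $t>0$ the function
\[
H\longmapsto-(H,P)+\frac t2\sum_i(H-P,A_i)^2
\]
has a minimum point $H=H_t\in\mathcal J$.
Put $A=t\sum_i(H-P,A_i)A_i$.
Criticality means $A^-=P^-$, and the hypothesis with \eqref{eq:sign} gives $|A^+|\leq|A^-|$.
Therefore
\begin{equation}\label{eq:est}
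0\leq t\sum_i(H-P,A_i)^2=(A,H-P)\leq-|P^-|^2+|P^-|\,|H-P^+|.
\end{equation}
It follows that $|P^-|\leq|H-P^+|$, that is $(H-P,H-P)\leq0$.
As $(H,H)=-2n$, this reads
\[
-2(H,P)\leq 2n-(P,P).
\]
Hence the $H_t$ stay in a compact subset of $\mathcal J$, and the right hand side of \eqref{eq:est} is bounded.
Any accumulation point of $H_t$ as $t\to\infty$ satisfies $(H-P,A_i)=0$ for all $i$, as required.

Finally, if $A_X$ is orthogonal to $T_H\mathcal J$, then $A_X^-=0$, and \eqref{eq:sign} forces $A_X=0$.
So the map is a submersion.
\end{proof}

\section{Homogeneous symplectic manifolds}\label{s:hom}

\subsection{General setup}

The form $\sigma$ is $K$-invariant with kernel $\fr k$, and its closedness can be written as
\begin{equation}\label{eq:closed}
\sigma([X,Y],Y')+\sigma(Y,[X,Y'])=\sigma(X,[Y,Y']).
\end{equation}
The Killing form $B$ of $\fr g$ is negative definite on $\fr k$, because $K$ is compact and $\fr k$ contains no non-zero central element of $\fr g$.
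Hence $\fr g=\fr k\oplus\fr m$, where $\fr m$ is the $B$-orthogonal complement of $\fr k$.
Let $\dim\fr m=2n$.
If $X\in\fr g^K$, then $\ad_X$ kills $\fr k$ and so takes values in $\fr m$.
Thus $\fr f=\fr m^K$ is a subalgebra, and $\sigma$ is non-degenerate on it.

For $\eta\in\fr g^*$ put $\delta\eta(Y,Y')=\eta([Y,Y'])$.
Invariant one-forms on $M$ correspond to the $K$-invariant $\alpha\in\fr g^*$ vanishing on $\fr k$, and $d$ corresponds to $-\delta$.

We shall use repeatedly the following standard fact \cite[Ch.~I, \S5]{Bou}.
\begin{itemize}
\item[(R)] For a Lie algebra $\fr h$, the ideal $[\fr h,\rad\fr h]$ lies in the kernel of the trace form of every finite-dimensional representation.
\end{itemize}

\subsection{Chern-Ricci form}\label{ss:CR}

Homogeneous compatible almost complex structures correspond to the elements $H$ of the space $\mathcal J$ of $(\fr m,\sigma)$.
Extend $H$ by zero on $\fr k$.
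By \cite[Section 3.2]{DV}, and \cite{Vez} when $K$ is trivial, the Chern-Ricci form is
\begin{equation}\label{eq:rho}
\rho=\delta\zeta_H,\qquad \zeta_H(X)=\tr(\ad_{HX}-H\ad_X),
\end{equation}
and $\zeta_H$ is $K$-invariant.
Let $X\in\fr g^K$ and let $\{e_i\}$ be an orthonormal basis of $\fr m$.
Then $\tr(H\ad_X)=\sum\sigma([X,e_i],e_i)$ and $\tau(HX)=\sum\tau(e_i)\sigma(X,e_i)$, whence
\begin{equation}\label{eq:zeta}
\zeta_H(X)=-\tr_Hq_X\qquad(X\in\fr g^K).
\end{equation}

For $X\in\fr k$, the operator $\ad_X$ commutes with $H$, while tangent vectors $\dot H$ anti-commute with $H$.
So $\tr(\dot H\ad_X)=0$, and $\kappa=\zeta_H|_{\fr k}$ does not depend on $H$.
It follows that the class of $\rho$ in $H^2_{\rm inv}(M)$ does not depend on $H$ either.
An invariant form $\varrho$ represents this class if and only if $\varrho=\delta\eta$ for a $K$-invariant $\eta$ with $\eta|_{\fr k}=\kappa$.
From now on a potential of $\varrho$ is such an $\eta$.
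Its restriction to $[\fr g,\fr g]$ is determined by $\varrho$.

By $K$-invariance, $\rho=\varrho$ holds if and only if $\zeta_H=\eta$ on $[\fr g,\fr g]^K$.
Together with \eqref{eq:zeta} this gives the following.

\begin{prop}\label{p:nec}
For any $G$, the Chern-Ricci form of a homogeneous compatible almost complex structure is a stable representative of $4\pi c_1\in H^2_{\rm inv}(M)$.
\end{prop}

\subsection{Unimodular groups}\label{ss:unimod}

In this subsection $\tau=0$.
Every invariant $(2n-1)$-form is $\iota_X\sigma^n$ for some $X\in\fr f$, and its differential is $-\tau(X)\sigma^n=0$.
Hence, for every invariant one-form $\alpha$,
\begin{equation}\label{eq:vol}
(\sigma+\delta\alpha)^n=\sigma^n\quad\text{on }\fr m.
\end{equation}
The next two lemmas adapt arguments that are classical when $K$ is trivial \cite{Chu,LM}.

\begin{lem}\label{l:trace}
For $X\in\fr g^K$ one has $\tr A_X^2=B(X,X)$.
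\end{lem}
\begin{proof}
Let $a=\ad_X|_{\fr m}$ and let $a^*$ be its adjoint for $\sigma$.
Then $2A_X=a-a^*$.
By \eqref{eq:closed}, the operator $R=a+a^*$ satisfies $\sigma(R\cdot,\cdot)=\delta\alpha$, where $\alpha=\sigma(X,\cdot)$.
Applying \eqref{eq:vol} to $t\alpha$ gives $\det(1+tR)=1$ for all $t$, so $R$ is nilpotent.
Therefore $4\tr A_X^2=4\tr a^2-\tr R^2=4B(X,X)$.
\end{proof}

Since $K$ is compact, $\fr g$ has a $K$-stable Levi subalgebra $\fr s$ \cite{Mos}.
With $\fr n=[\fr g,\rad\fr g]$ one has $[\fr g,\fr g]^K=\fr s^K\oplus\fr n^K$.

\begin{lem}\label{l:levi}
$\fr s^K\subset\fr k$.
\end{lem}
\begin{proof}
By \eqref{eq:closed}, $X\mapsto\sigma(X,\cdot)$ is a one-cocycle of $\fr s$ with values in $\fr g^*$.
Whitehead's lemma gives $\beta\in\fr g^*$ with $\sigma(X,Y)=\beta([X,Y])$ for all $X\in\fr s$ and $Y\in\fr g$.
By averaging we may take $\beta$ to be $K$-invariant.
Let $\alpha$ be equal to $\beta$ on $\fr m$ and to zero on $\fr k$.
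If $X\in\fr s^K$, then $[X,\fr g]\subset\fr m$, so $X$ is in the kernel of $\sigma-\delta\alpha$.
By \eqref{eq:vol} this kernel is $\fr k$.
\end{proof}

\begin{proof}[Proof of theorem \ref{t:unimod}]
Proposition \ref{p:nec} gives one inclusion.
Let $\varrho$ be stable, with potential $\eta$.
By lemma \ref{l:levi}, $\zeta_H=\kappa=\eta$ on $\fr s^K$ for every $H$.
By (R) and lemma \ref{l:trace}, $\tr A_X^2=0$ for $X\in\fr n^K$.
So proposition \ref{p:lin} applies with $U=\fr n^K$ and $y=-\eta$, and gives $H$ with $\zeta_H=\eta$ on $\fr n^K$.
Thus $\rho=\varrho$.
Convexity is clear from the definition of stability.
\end{proof}

Stability was used only on $\fr n^K$, which is zero for semi-simple $G$.

\subsection{The grading of a co-adjoint orbit}\label{ss:grading}

Let $G$ be arbitrary again.
Suppose that $\lambda\omega$, with $\lambda<0$, has a potential $\eta$, and put $\theta=\eta/\lambda$.
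Then $\sigma=\delta\theta$, and it is enough to solve $\zeta_H=\lambda\theta$ on $\fr f$.
If $\fr f=0$, every $H$ is a solution and $F=0$, so theorem \ref{t:neg} holds.
We therefore assume $\fr f\neq0$.

Write $\theta=\theta_0+\theta_1$, with $\theta_0$ vanishing on $\fr m$ and $\theta_1$ vanishing on $\fr k$.
Put $\sigma_i=\delta\theta_i$, and define $q_X^i$ by \eqref{eq:q} with $\sigma_i$ in place of $\sigma$.
There is $V\in\fr k^K$ with $\theta_0=B(V,\cdot)$, so
\[
\sigma_0(Y,Y')=B([V,Y],Y').
\]
In particular $\fr f\subset\ker\sigma_0$, and hence $\theta_1\neq0$ on $\fr f$.

The element $F$ lies in $\fr f$ and satisfies $\sigma(F,\cdot)=\theta_1$.
So $D=\ad_F$ commutes with $K$, and
\begin{equation}\label{eq:D}
\theta_0\circ D=0,\qquad\theta_1\circ D=\theta_1,\qquad(e^{tD})^*\sigma=\sigma_0+e^t\sigma_1.
\end{equation}
Let $\fr g_w$ be the sum of the generalized eigenspaces of $D$ whose eigenvalue has real part $w$, and use the same notation for $D$-stable subspaces.
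This is a grading of the Lie algebra $\fr g$.
The form $B$ pairs the weight $w$ with $-w$, and $\sigma_1$ pairs it with $1-w$.
The forms $\tau$ and $\theta_1$ are supported in weights $0$ and $1$ respectively.

Let $\fr r=\ker\sigma_1$, which is a subalgebra containing $\fr k$.
The next lemma parallels the theory of linear forms of unipotent type on quasi-reductive algebraic Lie algebras \cite{DKT,MY}.
Since $\fr g$ need not be algebraic, we prove it directly.

\begin{lem}\label{l:r}
$B$ is non-degenerate on $\fr r$, and $\fr r\subset\fr g_0$.
\end{lem}
\begin{proof}
Starting from $\fr h^0=\fr g$, define
\[
\fr b^i=\ker(B|_{\fr h^i}),\qquad\fr h^{i+1}=\{Y\in\fr h^i:\sigma_1(Y,\fr b^i)=0\}.
\]
Inductively, $\fr h^i$ is a $D$-stable subalgebra containing $\fr r$, and $\fr b^i$ is an ideal of it with $\fr b^i\cap\fr k=0$.
Since $V\in\fr h^i$, we have $\sigma_0(\fr b^i,\fr h^i)=0$.
So $\fr h^{i+1}$ is the orthogonal of $\fr b^i$ in $\fr h^i$ for $\sigma$ as well.
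We claim that
\begin{equation}\label{eq:ind}
\ker(\sigma|_{\fr h^i})\subset\fr k+\fr b^i,\qquad
\ker(\sigma_1|_{\fr h^i})\subset\fr r+\fr b^i,\qquad
\fr r\cap\fr b^i=0.
\end{equation}
For $i=0$ this holds because $\fr r\cap\fr b^0\subset\ker\sigma=\fr k$.
Restricting a skew form to the orthogonal of $\fr b^i$ enlarges its kernel by $\fr b^i\cap\fr h^{i+1}$, which lies in $\fr b^{i+1}$.
So the first two statements pass from $i$ to $i+1$.
Any $Y\in\fr r\cap\fr b^{i+1}$ lies in $\ker(\sigma|_{\fr h^{i+1}})\subset\fr k+\fr b^i$.
Hence $Y\in\fr k+(\fr r\cap\fr b^i)=\fr k$, and so $Y=0$.
This proves \eqref{eq:ind}.

The sequence stabilizes at a pair $\fr b\subset\fr h$.
The forms $B$, $\sigma_0$ and $\sigma_1$ descend to $\bar{\fr h}=\fr h/\fr b$, which is reductive by (R).
On $\bar{\fr h}$ the form $B$ is non-degenerate and $\ker\sigma=\fr k$.
As $D$ is $B$-skew and kills $\fr k$, it is traceless on $\bar{\fr h}/\fr k$.
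By \eqref{eq:D}, the top power of $\sigma_0+e^t\sigma_1$ on $\bar{\fr h}/\fr k$ is then independent of $t$.
Letting $t\to-\infty$ shows that $\sigma_0$ is non-degenerate there.
Thus the centralizer of $V$ in $\bar{\fr h}$ is $\fr k$.

In particular the center of $\bar{\fr h}$ lies in $\fr k$ and is killed by $D$.
So $D$ is an inner derivation of $\bar{\fr h}$.
Since $DV=0$, it is given by an element of $\fr k$, and its eigenvalues on $\bar{\fr h}$ are imaginary.
By weights, $\sigma_1$ vanishes on $\bar{\fr h}$.
Now \eqref{eq:ind} gives $\fr h=\fr r\oplus\fr b$, and both statements follow from $\fr r\cong\bar{\fr h}$.
\end{proof}

Let $\fr p=\fr r\cap\fr m$, and let $\fr v$ be the $B$-orthogonal complement of $\fr r$.
Then $\fr m=\fr p\oplus\fr v$ and $[\fr r,\fr v]\subset\fr v$.
The summands are stable under $K$ and $D$, and orthogonal for both $\sigma_0$ and $\sigma_1$.
The form $\sigma_0$ is symplectic on $\fr p$, and $\sigma_1$ is symplectic on $\fr v$.
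As $\ad_V$ is invertible on $\fr p$, we have $\tau(\fr p)=0$ and $\fr f\subset\fr v$.
Moreover
\[
\nu=\tr D|_{\fr v}=\tfrac12\dim\fr v\geq1.
\]

For $X,Y\in\fr f$, formulas \eqref{eq:q} and \eqref{eq:D} give
\begin{equation}\label{eq:qF}
q_X(F)=(\nu+1)\theta(X),\qquad
2q_X(F,Y)=-\sigma\big((D+\nu+1)X,Y\big)+\tau(Y)\theta(X).
\end{equation}
Hence the elements $X\in\fr f$ with $q_X(F,\fr f)=0$ form the space
\[
E=\{X\in\fr f:DX=-(\nu+1)X\}.
\]
This is the space of all $K$-fixed solutions of $[F,X]=-(\nu+1)X$, because $D\fr g\subset\fr m$.
For $X\in E$, the form $q_X^1$ pairs only weights $w,w'$ with $w+w'=\nu+2$.

Choose $Z\in\fr f_1$ with $\sigma(F,Z)=\theta(Z)=1$.
Let $\fr w$ be the $\sigma_1$-orthogonal complement of $F$ and $Z$ in $\fr v$.
It is graded and $K$-stable.

\begin{lem}\label{l:res}
Let $X\in E$, and suppose that $q_X^1$ is semi-definite on $\fr w$.
Then $q_X^0=0$, and $F$ and $Z$ lie in the kernel of $q_X^1|_{\fr v}$.
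\end{lem}
\begin{proof}
Assume $X\neq0$ and put $k=\nu+1\geq2$.
By $K$-invariance, $\fr f$ is orthogonal for $q_X^1$ to the non-trivial isotypic components of $\fr v$.
So $F$ lies in the kernel by \eqref{eq:qF}, and $q_X^1$ is semi-definite on $\fr w\oplus\R F=\fr v\cap\ker\theta$.

Consider the subalgebra $\fr l=\bigoplus_{j\in\mathbf Z}\fr f_{jk}$, which contains $F$ and $X$.
By weights, $\fr l$ is isotropic and contained in $\ker\theta$, and $q_X^1$ vanishes on each $\fr f_{jk}$.
Semi-definiteness then gives, for $Y\in\fr l$,
\begin{equation}\label{eq:gamma}
2q_X(Y,\cdot)=\gamma(Y)\,\theta\quad\text{on }\fr f,
\end{equation}
where $\gamma=2q_X(\cdot,Z)$ is supported in weight $k$.
We show that $\gamma=0$.

Give $\fr f$ the left-symmetric product of \cite{Chu}, defined by $\sigma(Y\cdot Y',Y'')=-\sigma(Y',[Y,Y''])$.
Left multiplication $L$ is a representation, one has $Y\cdot Y'-Y'\cdot Y=[Y,Y']$, and $\fr l\cdot\fr l\subset\fr l$.
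With $a=\ad_X$, equation \eqref{eq:gamma} becomes
\begin{equation}\label{eq:prod}
X\cdot Y=-aY+\tau(Y)X+\gamma(Y)F,\qquad Y\cdot X=X\cdot Y-aY\qquad(Y\in\fr l).
\end{equation}
In particular $X\cdot X=0$ and $X\cdot F=-X$.
The identity $X\cdot(Y\cdot X)=[X,Y]\cdot X+Y\cdot(X\cdot X)$ now reads
\[
4a^2Y=\gamma(Y)X+3\gamma(aY)F.
\]
Applying $\tau$ gives $\gamma(aY)=0$.
Together with \eqref{eq:prod} this yields
\begin{equation}\label{eq:three}
a^2Y=\tfrac14\gamma(Y)X,\qquad
X\cdot(X\cdot Y)=-\tfrac34\gamma(Y)X,\qquad
X\cdot(Y\cdot X)=-\tfrac12\gamma(Y)X.
\end{equation}
Fix $Y\in\fr l$.
Put $c=\gamma(Y)$, and let $x=L_X$ and $y=L_Y$ act on $\fr l$.
By \eqref{eq:three}, $x^3=0$ and
\[
x^2y-2xyx+yx^2=\tfrac c4x.
\]
Multiply this identity by $x$ on the left, and add twice its product by $x$ on the right.
The result is $xyx^2=-\frac c4x^2$.
Evaluating on $Y$ by means of \eqref{eq:three} gives $\frac38c^2=\frac3{16}c^2$, so $c=0$.
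Since $Z$ can pair only with $\fr f_k$, it lies in the kernel of $q_X^1|_{\fr v}$.

We also have $a^2=0$ on $\fr l$.
Then $[a,[a,\ad_Y]]=0$ gives $a\ad_Ya=0$ on $\fr l$, for all $Y\in\fr l$.
So $X$ is in the kernel of the Killing form of $\fr l$, and hence in $\rad\fr l$.
As $X=-[F,X]/k$, fact (R) gives $B(X,\fr l)=0$.
But $B(X,\cdot)$ is $K$-invariant and supported in weight $k$, so it is determined by its values on $\fr f_k\subset\fr l$.
Thus $X$ belongs to the ideal $\ker B$.
This ideal lies in $\ker\sigma_0$, and so $q_X^0=0$.
\end{proof}

\subsection{Negative Hermitian scalar curvature}

\begin{proof}[Proof of theorem \ref{t:neg}]
We have $E\subset[\fr g,\fr g]^K$ and $\eta(E)=0$.
So the condition is necessary by proposition \ref{p:nec}.
Assume now that it holds.
We shall stretch a compatible metric in the direction of $F$ and apply the implicit function theorem.

\emph{Rescaling.}
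It suffices to find, for some $\eps>0$, a $K$-invariant complex structure $H$ on $\fr m$, compatible with $\sigma_1+\eps\sigma_0$, such that
\begin{equation}\label{eq:eps}
\tr_H(q_X^1+\eps q_X^0)=|\lambda|\,\eps^{-1}\theta(X)\qquad(X\in\fr f).
\end{equation}
Here the trace refers to the metric $(\sigma_1+\eps\sigma_0)(\cdot,H\cdot)$, so the left hand side is $-\zeta_H(X)$.
Indeed, let $\varphi=e^{tD}$ with $e^{-t}=\eps$.
By \eqref{eq:D}, $H'=\varphi H\varphi^{-1}$ is compatible with $\sigma$, and $\zeta_{H'}=\zeta_H\circ\varphi^{-1}=\lambda\theta$ on $\fr f$.

\emph{A family of complex structures.}
Let $\fr v'$ be the sum of the non-trivial isotypic components of $\fr v$, and put $\fr m'=\fr p\oplus\fr v'$.
Then $\fr m=\fr f\oplus\fr m'$ and $\fr w=\fr w^K\oplus\fr v'$.
These splittings are orthogonal for all invariant bilinear forms, and are preserved by invariant endomorphisms.
Give $\fr m'$ the symplectic form $\hat\sigma=\sigma_0|_{\fr p}\oplus\sigma_1|_{\fr v'}$.
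Let $\fr x$ be the space of elements of $\fr{sp}(\fr m',\hat\sigma)^K$ that interchange $\fr p$ and $\fr v'$.
Fix an invariant compatible complex structure $I_{\fr p}$ on $(\fr p,\sigma_0)$.
Our parameters are $r=\sqrt\eps$, a vector $Y\in\fr f$, an element $\Xi\in\fr x$, and an invariant compatible complex structure $I$ on $(\fr w,\sigma_1)$.

Write $Y=sF+Y'$ with $\sigma(Y',Z)=0$, and put
\[
T=\frac{|\lambda|}{(\nu+1)\eps}+2s,
\]
which is positive for small $\eps$.
If $\{e_i\}$ is an orthonormal symplectic basis of $\fr w^K$ for $I$, then
\[
\sqrt T\,(F+Y'/T),\qquad Z/\sqrt T,\qquad e_i-\sigma(Y',e_i)Z/T
\]
is a symplectic basis of $\fr f$.
Define $H$ on $\fr f$ by declaring this basis orthonormal.
By \eqref{eq:qF}, the contribution of $\fr f$ to the left hand side of \eqref{eq:eps} is
\begin{equation}\label{eq:onf}
|\lambda|\eps^{-1}\theta(X)+2q_X(F,Y)+\tr_I(q_X^1|_{\fr w^K})+O(\eps).
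\end{equation}

On $\fr v'$ write $\sigma_0=\sigma_1(S\cdot,\cdot)$.
Let $\Psi$ act by $r^{-1}$ on $\fr p$ and by $(1+\eps S)^{-1/2}$ on $\fr v'$, so that $\Psi^*(\sigma_1+\eps\sigma_0)=\hat\sigma$.
With $\hat I=I_{\fr p}\oplus I|_{\fr v'}$, define
\[
H=\Psi e^{r\Xi}\hat Ie^{-r\Xi}\Psi^{-1}\quad\text{on }\fr m'.
\]
For $X\in\fr f$, both $q_X^0$ and $q_X^1$ vanish on $\fr p$, because $\fr p\subset\ker\sigma_1$ and $[X,\fr p]\subset\fr v'$.
Moreover
\begin{equation}\label{eq:mixed}
q_X^1(U,U')=\tfrac12\sigma_1([X,U],U')\qquad(U\in\fr p,\ U'\in\fr v).
\end{equation}
Let $C_X\in\fr x$ be the element equal to $\frac12\ad_X$ on $\fr p$.
Then
\[
\Psi^*(q_X^1+\eps q_X^0)=r^{-1}\hat\sigma(C_X\cdot,\cdot)+q_X^1|_{\fr v'}+O(r).
\]
Since $\tr(\hat IC_X)=0$, the contribution of $\fr m'$ is
\begin{equation}\label{eq:onm}
\tr([\Xi,\hat I]C_X)+\tr_I(q_X^1|_{\fr v'})+O(r).
\end{equation}

The error terms in \eqref{eq:onf} and \eqref{eq:onm} extend smoothly across $r=0$, jointly in all parameters.
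So \eqref{eq:eps} takes the form $\Theta(r,Y,\Xi,I)=0$, where $\Theta$ is a smooth $\fr f^*$-valued map and
\begin{equation}\label{eq:limit}
\Theta(0,Y,\Xi,I)(X)=2q_X(F,Y)+\tr([\Xi,\hat I]C_X)+\tr_I(q_X^1|_{\fr w}).
\end{equation}

\emph{The limit equation.}
Put
\[
E'=\{X\in E:[X,\fr p]=0\},\qquad E''=\{X\in E':q_X^1|_{\fr w}=0\}.
\]
Suppose that $X\in E'$ and that $q_X^1|_{\fr w}$ is semi-definite.
By lemma \ref{l:res} and \eqref{eq:mixed}, $q_X=q_X^1$ is semi-definite on $\fr m$, so it vanishes by hypothesis.
This has two consequences.
First, $q_X^0=q_X^1=0$ for $X\in E''$, so $\Theta$ takes values in $(\fr f/E'')^*$.
Second, $q_X^1|_{\fr w}$ is indefinite for $X\in E'\setminus E''$.
We now solve \eqref{eq:limit} successively on $E'$, $E$ and $\fr f$.

On $E'$ only the third term survives.
For $X\in E'$, the endomorphism of $\fr w$ corresponding to $q_X^1$ lowers weights by $\nu+1$, so its square is traceless.
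Apply proposition \ref{p:lin} with $U=E'/E''$ and $y=0$.
It gives $I$ for which the third term vanishes on $E'$, and this term is a submersion to $(E'/E'')^*$ at $I$.

On $E$ the first term vanishes.
The second equals $\tr(\Xi[\hat I,C_X])$, and we claim that it maps $\fr x$ onto $(E/E')^*$.
By \eqref{eq:sign}, the trace form is non-degenerate on $\fr x$, which is stable under conjugation by $\hat I$.
So if the second term vanishes at $X\in E$ for all $\Xi$, then $[\hat I,C_X]=0$, and $[X,\fr p]$ is a complex subspace of $\fr v'$.
By lemma \ref{l:r} this subspace has weight $-(\nu+1)$, so it is isotropic, and hence zero.
This proves the claim.
Choose $\Xi$ so that \eqref{eq:limit} vanishes on $E$.

Finally, by the description of $E$ after \eqref{eq:qF}, the first term maps $\fr f$ onto $(\fr f/E)^*$.
Choose $Y$ so that \eqref{eq:limit} vanishes on $\fr f$.

At this zero, the differential of $\Theta$ in $(Y,\Xi,I)$ is triangular for the filtration $E''\subset E'\subset E\subset\fr f$, with surjective diagonal blocks.
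So it is onto $(\fr f/E'')^*$.
The implicit function theorem gives a zero of $\Theta$ for every small $r>0$, and this solves \eqref{eq:eps}.
\end{proof}

\begin{proof}[Proof of theorem \ref{t:main}]
Necessity is proposition \ref{p:nec}.
For unimodular $G$, sufficiency follows from theorem \ref{t:unimod}.
For $\lambda<0$, stability implies the condition of theorem \ref{t:neg}, since $E\subset[\fr g,\fr g]^K$ and $\eta(E)=0$.
\end{proof}

\section{Applications}\label{s:app}

\subsection{Symplectic Lie groups}\label{ss:groups}

When $K$ is trivial, $c_1=0$ in $H^2_{\rm inv}(M)$, and theorem \ref{t:unimod} gives the following.

\begin{cor}\label{c:nil}
A unimodular symplectic Lie group admits a left-invariant Chern-Ricci flat compatible almost complex structure if and only if, for every $X\in[\fr g,\fr g]$, the form $Y\mapsto\sigma([X,Y],Y)$ is zero or indefinite.
\end{cor}

On a two-step nilpotent group all these forms are zero.
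On the other hand, take the filiform algebra $[e_1,e_2]=e_3$, $[e_1,e_3]=e_4$, with $\sigma=e^1\wedge e^4+e^2\wedge e^3$.
Then $q_{e_3}=(e^1)^2$, and there is no solution.

If $\sigma$ is exact, the cohomological condition holds for all $\lambda$, and theorem \ref{t:neg} applies.

\begin{cor}\label{c:frob}
Let $G$ have dimension $2n$, and let $\sigma=\delta\theta$ be symplectic on $\fr g$.
If $-(n+1)$ is not an eigenvalue of $\ad_F$, then for every $\lambda<0$ there is a left-invariant compatible almost complex structure with $\rho=\lambda\omega$.
\end{cor}

For example, realize $\fr{aff}(m,\R)$ as the matrices of order $m+1$ with zero last row, and take $\theta(Y)=\sum_iY_{i,i+1}$.
Then $F=\operatorname{diag}(m,\dots,1,0)$.
The eigenvalues of $\ad_F$ are at least $1-m$, so the corollary applies for all $m$.
For $m=1$ one has $q_Z\geq0$ and $\eta(Z)=\lambda$, so $\lambda\omega$ is stable only for $\lambda<0$.

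For non-unimodular groups and $\lambda=0$, we can prove that stability is sufficient after adding a flat factor.
The argument is the purification of Gaussian states used in quantum information theory \cite{HW}.

\begin{prop}\label{p:flat}
Let $G$ be any symplectic Lie group of dimension $2n$.
Then $G\times\R^{2n}$ admits a left-invariant Chern-Ricci flat compatible almost complex structure if and only if $\varrho=0$ is stable on $G$.
\end{prop}
\begin{proof}
For $X\in[\fr g,\fr g]$, the form $q_X$ of the product is the pull-back of that of $G$.
This gives necessity.

Conversely, part 1 of proposition \ref{p:lin} gives a scalar product on $\fr g$ for which all these forms are traceless.
By Williamson's normal form, there are a symplectic basis $u_j,v_j$ and numbers $\mu_j>0$ with $\sum\mu_j(q_X(u_j)+q_X(v_j))=0$.
After scaling, $\mu_j=a_j^2+b_j^2$ with $a_j^2-b_j^2=1$.
Let $u_j',v_j'$ be a symplectic basis of $\R^{2n}$.
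Then
\[
a_ju_j+b_ju_j',\quad a_jv_j-b_jv_j',\quad b_ju_j+a_ju_j',\quad -b_jv_j+a_jv_j'
\]
is a symplectic basis of the product.
The structure making it orthonormal has $\rho=0$ by \eqref{eq:zeta}.
\end{proof}

\subsection{Co-adjoint orbits}\label{ss:orbits}

\begin{proof}[Proof of theorem \ref{t:counter}]
Let $\fr g$ have basis $F,e_1,e_2,e_3,e_4,Z$.
Its non-zero brackets are
\[
[e_1,e_2]=e_4,\qquad[e_1,e_3]=[e_2,e_4]=Z,
\]
together with those making $e_1,e_2,e_3,e_4,Z$ eigenvectors of $\ad_F$ with eigenvalues
\[
-4,\quad\tfrac52,\quad5,\quad-\tfrac32,\quad1.
\]
The Jacobi identity holds among the $e_i$, and the eigenvalues make $\ad_F$ a derivation.
For $\theta=Z^*$, the form
\[
\sigma=\delta\theta=F^*\wedge Z^*+e^1\wedge e^3+e^2\wedge e^4
\]
is non-degenerate.
The simply connected group $G$ is exponential, so the stabilizer of $\theta$ is connected, and hence trivial.
Thus the orbit is $M=G$, and $c_1=[\omega]=0$ in $H^2_{\rm inv}(M)$.

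Here $\nu=3$.
For $Y=sF+\sum y_ie_i+zZ$ we have $[e_1,Y]=4se_1+y_2e_4+y_3Z$, whence
\[
q_{e_1}(Y)=(4sy_3-y_2^2-sy_3)-3sy_3=-y_2^2.
\]
By \eqref{eq:zeta}, every $H$ has $\rho(F,e_1)=-4\zeta_H(e_1)<0$.
Since $\sigma(F,e_1)=0$, the form $\rho$ is never a multiple of $\omega$.

For the last assertion, let $\dim M\leq4$ and suppose that $0\neq X\in E$.
The four weights $0$, $1$, $-(\nu+1)$, $\nu+2$ occur in $\fr f$.
So $\fr m=\fr f$, there are no other weights, and $q_X=q_X^1$.
As $(\nu+2)/2$ is not among these weights, $q_X$ vanishes on each weight space.
If it is semi-definite it is therefore zero, and theorem \ref{t:neg} applies.
\end{proof}

The obstruction $q_{e_1}$ persists in the product of this orbit with any orbit of a semi-simple group.
Taking the period domains $SO(2p,q)/U(p)\times SO(q)$ of \cite{DV} with $p\geq2$, one gets counterexamples in which $c_1$ and $[\omega]$ are non-zero in de Rham cohomology, with $\lambda$ of either sign.

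Invariant cohomology is needed in the semi-simple case as well.
Let $G=PSL(2,\R)^2$, and let $M$ be a product of two hyperbolic planes of different curvatures.
Then $H^2_{dR}(M)=0$, but the only homogeneous compatible structure is the product one, which is not special.
The hypothesis of \cite[Theorem 3]{DV} should therefore be read in $H^2_{\rm inv}(M)$.

\subsection{Quotients}\label{ss:quot}

On compact quotients, de Rham cohomology does give the right condition.

\begin{cor}
Let $\Gamma\subset G$ be a co-compact discrete subgroup acting freely on $M$.
Consider the compatible almost complex structures on $\Gamma\backslash M$ that come from homogeneous ones on $M$.
\begin{enumerate}
\item For $\lambda\neq0$, one of them has $\rho=\lambda\omega$ if and only if $4\pi c_1=\lambda[\omega]$ in $H^2_{dR}(\Gamma\backslash M)$. In that case $G$ is semi-simple.
\item One of them has $\rho=0$ if and only if $c_1=0$ in $H^2_{dR}(\Gamma\backslash M)$ and $q_X$ is zero or indefinite for every $X\in[\fr g,\fr g]^K$.
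\end{enumerate}
\end{cor}
\begin{proof}
The group $G$ is unimodular, since it has a lattice.
A one-form on $\Gamma\backslash M$ lifts to a $\fr g^*$-valued function on $\Gamma\backslash G$.
Averaging this function produces an invariant one-form, and commutes with $d$.
So $H^2_{\rm inv}(M)$ injects into $H^2_{dR}(\Gamma\backslash M)$, and 2 follows from theorem \ref{t:unimod}.

For 1, assume the cohomological condition.
Write $\sigma=\sigma_0+\delta\theta_1$ as at the beginning of subsection \ref{ss:grading}; this splitting does not depend on the sign of $\lambda$.
By \eqref{eq:vol}, $\ker\sigma_0=\fr k$.
Both $\fr f$ and $\ker B$ lie in $\ker\sigma_0$ and meet $\fr k$ trivially, so they vanish.
Hence $G$ is semi-simple, and every $H$ satisfies $\rho=\lambda\omega$.
The converse is clear.
\end{proof}

\end{document}
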